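\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\sz}{\mathrm{sz}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumption}{Assumption}

\begin{document}

\title[Online bin packing in general dimensions]{Optimal average-case rates for online bin packing in general dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
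For one-dimensional online bin packing with $n$ uniform random items, Shor showed that the least expected waste is of order $\sqrt{n\log n}$ when $n$ is not known in advance. In dimension $d\geq 2$, Chang, Wang and Kankanhalli obtained the upper bound $n^{(d+1)/(d+2)}$ for boxes, which exceeds the known offline bounds by a power of $n$.

We determine the optimal online rate in every dimension $d\geq2$. For both vector packing and box packing it is $n^{d/(d+1)}$, with no logarithmic factor. The upper bound holds for every unknown item distribution with a bounded density and for every monotone packing rule. For vector packing it is attained in polynomial time. The lower bound holds for the uniform distribution and applies to all online algorithms. When $n$ is known, the optimal rate drops to $n^{(d-1)/d}$ for $d\geq3$, and to $n^{1/2}\log^{3/4}n$ for planar vector packing. The upper bounds come from a reduction of online dominance matching to empirical processes indexed by upper sets.
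\end{abstract}

\section{Introduction}

\subsection{Overview}
Bin packing is a basic test case for the probabilistic analysis of algorithms; see \cite{CJLS93} for a survey. Let $X_1,X_2,\ldots$ be i.i.d.\ items with law $P$ on $\cX=(0,1]^d$. The problem has two standard multidimensional forms.
\begin{itemize}
\item In \emph{vector packing}, a collection of items fits in a bin if its sum is at most $1$ in every coordinate.
\item In \emph{box packing}, an item $x$ is an axis-parallel box with sides $x_1,\ldots,x_d$. A collection fits if its boxes can be translated into the unit cube with disjoint interiors.
\end{itemize}
An online algorithm assigns each item to a bin, irrevocably, before seeing the next one. Let $\ALG_n$ be the number of nonempty bins after $n$ items, and let $\OPT_n$ be the least number of bins that can hold these items. By subadditivity, $\E\,\OPT_n/n$ converges to its infimum $\gamma(P)$. We study the regret
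\begin{equation}\label{eq:regret}
R_n=\E\,\ALG_n-n\gamma(P)\ \geq\ \E\,\ALG_n-\E\,\OPT_n .
\end{equation}
For uniform $P$, the regret is the classical \emph{expected waste}, that is, the expected unused capacity of the nonempty bins.

The case $d=1$ is well understood. For uniform items and an unknown horizon $n$, the optimal waste has order $\sqrt{n\log n}$ \cite{Sho86,Sho91}. With a known horizon, regret $O(\sqrt n)$ is possible for every distribution \cite{LL21}. For $d\geq2$, put
\begin{equation}\label{eq:phi}
\varphi_d(x)=\begin{cases}x^{1/2}\log^{3/4}(ex),&d=2,\\ x^{(d-1)/d},&d\geq3,\end{cases}\qquad x\geq1 .
\end{equation}
The offline algorithms of Karp, Luby and Marchetti-Spaccamela \cite{KLM84} waste $O(\varphi_d(n))$ on uniform items; the planar estimate uses \cite{LS89}. The online algorithm of Chang, Wang and Kankanhalli \cite{CWK93} wastes $O(n^{(d+1)/(d+2)})$ on uniform boxes. For rectangles, the two exponents are $1/2$ and $3/4$. This leaves the question of the best possible online rate, and of whether it can be reached without knowing $P$.

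We answer both questions. The upper bounds below hold for all distributions with a bounded density, and the algorithms are told neither the distribution nor the bound. The lower bounds hold for uniform items.
\begin{itemize}
\item If the horizon is unknown, the optimal rate is $n^{d/(d+1)}$ for all $d\geq2$, in both problems. More precisely, one algorithm has $R_n\lesssim n^{d/(d+1)}$ for all $n$, and every algorithm has $n^{-1}\sum_{t\leq n}R_t\gtrsim n^{d/(d+1)}$.
\item If the horizon is known, the optimal rate is $\varphi_d(n)$ for vector packing with $d\geq2$ and for box packing with $d\geq3$.
\end{itemize}
Thus knowing the horizon is worth a power of $n$ when $d\geq2$, whereas for uniform items on the line it is worth only $\sqrt{\log n}$. One case is settled only up to a logarithm. For uniform rectangles with a known horizon, our bounds are $n^{1/2}$ and $n^{1/2}\log^{3/4}n$.

The algorithms open bins in advance and divide them into reserved \emph{slots}. An item may use any slot that is at least as large in every coordinate. By Hall's theorem, the price of converting one stock of slots into another is a supremum over upper sets, so it can be bounded by empirical process methods. The difficulty is that items must be served before the conversion can be computed, and their law is unknown.

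We handle this with a digital search tree built from $m$ past items. It serves a fixed fraction of $m$ new items with $O(1)$ expected failures, whatever the law, and few of its cells meet the boundary of any upper set. Decisions can then be reconciled in batches. For an unknown horizon we add a second device, which repairs imbalances on large spatial scales only at long intervals. This is what removes the logarithm in the plane.

\subsection{Related works}
Up-right matching entered bin packing through \cite{KLM84,Sho86}. Using a packing of past items as a plan for future ones goes back to Rhee and Talagrand \cite{RT93}; see also \cite{LL21,ADKS22}. These methods use the total order of one-dimensional sizes. For i.i.d.\ vectors with independent coordinates, \cite{ADKS22} obtains the competitive ratio $d+\epsilon$. Under a bounded density, our results give ratio $1$ with a sharp additive term, and the coordinates may be dependent. Square-root regret for a fixed finite set of integer sizes is obtained in \cite{CJK06,GR20}.

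Lazarev \cite{Laz26} recently reported improved upper bounds on the expected waste in box packing, by lifting algorithms from dimension $d$ to dimension $d+1$. We have seen only the abstract of that paper and therefore make no comparison of exponents. Theorem \ref{thm:lower} limits what any online method can achieve for uniform boxes. We know of no earlier matching upper and lower bounds for the online problems above with $d\geq2$.

On the technical side, the closest work is Kanoria's study of dynamic spatial matching \cite{Kan21}, where the cost is distance and the points are uniform. The idea of keeping nested reserves in dyadic cubes appears there, and multiscale balancing already appears in \cite{Sho91}. Our lower bound is a packing analogue of the nearest-neighbour bound in \cite{Kan21}. Digital search trees are due to Coffman and Eve \cite{CE70}. We analyse ours by a witness-tree count, of the kind used in load balancing \cite{Voc03}. The discrepancy estimates for uniform points are taken from \cite{Sho86,LS89} for $d=2$ and from \cite{Han21} for $d\geq3$.

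\subsection{Organization}
Section \ref{sec:matching} states two results on online dominance matching. Section \ref{sec:packing} states the upper and lower bounds for bin packing. The proofs are in Sections \ref{sec:pfmatching} and \ref{sec:pfpacking}. The tools that we quote are collected in the Appendix.

\subsection{Notation}
Points are ordered coordinatewise, and $\one=(1,\ldots,1)$. A finite multiset is identified with its counting measure. A Borel set $U\subset\cX$ is an \emph{upper set} if $x\in U$ and $x\leq y\in\cX$ imply $y\in U$. The symbol $\sup_U$ always ranges over upper sets, including $\emptyset$. For the measures that occur below, it may be restricted to finite unions of dyadic cubes, so it is measurable.

Let $\sD_k$ be the partition of $\cX$ into the cubes $\prod_i(a_i2^{-k},(a_i+1)2^{-k}]$. The largest point of a dyadic cube $Q$ is $z_Q$, and the parent of $Q$ is $\widehat Q$. A cube is \emph{cut} by $U$ if it meets both $U$ and its complement. We write $\partial_kU$ for the family of cubes of $\sD_k$ cut by $U$, and we put $b_k=2^{k(d-1)}$.

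Constants in $\lesssim$ and $\gtrsim$ depend only on $d$ and on the density bound $L$ introduced below. We often use that $\varphi_d(\theta x)\leq\sqrt\theta\,\varphi_d(x)$ for $1/x\leq\theta\leq1$.

\section{Online dominance matching}\label{sec:matching}

\subsection{Setup and assumptions}
The following is in force throughout.

\begin{assumption}
$d\geq2$, and $P$ is a probability measure on $\cX$ with a Lebesgue density bounded by $L$.
\end{assumption}

Consider a player who holds a finite multiset of points of $\cX$, called slots. At any time she may discard a slot, replace a slot by a smaller one, or buy a slot $\one$ at unit cost. Items arrive one at a time. She must \emph{serve} each item $x$ at once, by giving up a slot $z\geq x$. Her cost is the number of slots bought.

In this section $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ are all independent with law $P$. The $X_i$ are the arriving items, and the $Y_i$ form a sample seen in advance. All strategies are deterministic and do not depend on $P$ or $L$.

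\subsection{Upper bounds}
In the first result, the whole supply is present at the start.

\begin{theorem}\label{thm:fixed}
A player who initially holds the slots $Y_1,\ldots,Y_m$ can serve $X_1,\ldots,X_m$ at expected cost $\lesssim\varphi_d(m)$.
\end{theorem}
\begin{proof}See Section \ref{sec:pffixed}.\end{proof}

In the second result, the supply is delivered gradually.

\begin{theorem}\label{thm:steady}
Let $P_n$ be the empirical measure of $Y_1,\ldots,Y_n$, and let $k=\lfloor(\log_2n)/(d+1)\rfloor$. Suppose that the player starts with no slots. Suppose also that, for each $Q\in\sD_k$ and $\tau\leq n$, she has been given a total of $\lceil\tau P_n(Q)\rceil$ free slots $z_Q$ once $\tau$ items have been served. Then she can serve $X_1,\ldots,X_n$ at expected cost $\lesssim n^{d/(d+1)}$.
\end{theorem}
\begin{proof}See Section \ref{sec:pfsteady}.\end{proof}

\begin{remark}
For uniform $P$ and $d=2$, the bound in Theorem \ref{thm:fixed} has the order of the best offline up-right matching; compare Lemma \ref{lem:uniform}. So serving online with an unknown law costs only a constant factor there.
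\end{remark}

\section{Rate-optimal online packing}\label{sec:packing}

\subsection{Packing rules}
A \emph{packing rule} is a family of finite multisets of $\cX$, called \emph{feasible}, with two properties:
\begin{enumerate}
\item[(F1)] every single item is feasible;
\item[(F2)] deleting an item, or replacing it by a smaller one, preserves feasibility.
\end{enumerate}
We assume that the feasible $j$-tuples form a Borel set for each $j$. The contents of every bin must be feasible, and $\OPT_n$, $\gamma(P)$ and $R_n$ are defined as in \eqref{eq:regret}. Vector and box packing are packing rules. So are their variants with cardinality constraints, and box packing with rotations or guillotine cuts.

\subsection{Unknown horizon}

\begin{theorem}\label{thm:open}
For every packing rule there is a deterministic online algorithm, not depending on $P$ or $L$, such that
\[
R_n\lesssim n^{d/(d+1)}\qquad\text{for all }n\geq1 .
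\]
The constant does not depend on the rule. For vector packing in fixed dimension, the algorithm runs in polynomial time.
\end{theorem}
\begin{proof}See Section \ref{sec:pfopen}.\end{proof}

\subsection{Known horizon}

\begin{theorem}\label{thm:closed}
For vector packing and for box packing there is a deterministic online algorithm that is given $n$, does not depend on $P$ or $L$, and has $R_n\lesssim\varphi_d(n)$.
\end{theorem}
\begin{proof}See Section \ref{sec:pfclosed}.\end{proof}

This algorithm solves $O(\log n)$ offline instances exactly, so we make no claim about its running time. In both theorems the layout of a bin is fixed when the bin is opened. In particular, boxes are never moved after they are placed.

\subsection{Lower bounds}
The next result allows the algorithm to be randomized, to know $P$ and $n$, and to rearrange the boxes inside a bin.

\begin{theorem}\label{thm:lower}
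Let $P$ be uniform, and consider vector packing or box packing. Every online algorithm satisfies, for all $n\geq1$,
\begin{equation}\label{eq:tradeoff}
R_n\cdot\Big(1+\frac1n\sum_{t=1}^{n-1}R_t\Big)^{1/d}\gtrsim n .
\end{equation}
Consequently,
\begin{equation}\label{eq:lower}
\frac1n\sum_{t=1}^nR_t\gtrsim n^{d/(d+1)}\qquad\text{and}\qquad R_n\gtrsim n^{(d-1)/d}.
\end{equation}
For vector packing with $d=2$, one also has $R_n\gtrsim\varphi_2(n)$.
\end{theorem}
\begin{proof}See Section \ref{sec:pflower}.\end{proof}

\begin{remark}
\begin{enumerate}
\item Lemma \ref{lem:offline} gives $\E\,\OPT_t-t\gamma(P)\lesssim\varphi_d(t)$, which is of smaller order than $t^{d/(d+1)}$. Hence $n^{d/(d+1)}$ is also the optimal rate for an unknown horizon when the benchmark is the hindsight optimum $\OPT_n$.
\item By \eqref{eq:tradeoff}, an algorithm with final waste $O(n^{(d-1)/d})$ must carry waste of order $n$ on average along the way.
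\end{enumerate}
\end{remark}

\section{Proofs for Section \ref{section:dummy}}\label{sec:pfmatching}
\makeatletter\def\@currentlabel{2}\label{section:dummy}\makeatother

\subsection{Upper sets}
The first three lemmas are variants of standard facts.

\begin{lemma}\label{lem:hall}
Let $A,B$ be finite multisets, and let $D=\sup_U(A-B)(U)$. All but $D$ points of $A$ can be matched to distinct points of $B$ that dominate them. Hence a player who holds $B$ can exchange it for $A$ at cost $D$.
\end{lemma}
\begin{proof}
For $A'\subset A$, let $U$ be the upper set generated by $A'$. Then $B(U)$ points of $B$ dominate some point of $A'$, and $|A'|\leq A(U)\leq B(U)+D$. Add $D$ copies of $\one$ to $B$ and apply Hall's theorem.
\end{proof}

\begin{lemma}\label{lem:cuts}
Let $U^-$ be the union of the cubes of $\sD_k$ contained in the upper set $U$, and let $U^+$ be the union of those that meet $U$. Then $|\partial_kU|\leq db_k$ and $\Leb(U^+\setminus U^-)\leq d2^{-k}$. As $U$ varies, the pair $(U^-,U^+)$, and hence $\partial_kU$, takes at most $16^{b_k}$ values.
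\end{lemma}
\begin{proof}
Group the cubes into at most $db_k$ diagonals in direction $\one$. If a cube meets $U$, all later cubes on its diagonal lie in $U$. So each diagonal has at most one cut cube, which proves the first two claims.

Both $U^-$ and $U^+$ correspond to upper sets of the grid $\{1,\ldots,B\}^d$, where $B=2^k$. Such a set is determined by $B^{d-2}$ planar slices, each bounded by one of $\binom{2B}{B}\leq4^B$ lattice paths. There are therefore at most $4^{b_k}$ of them.
\end{proof}

\begin{lemma}\label{lem:disc}
Let $\xi_1,\ldots,\xi_m$ be i.i.d.\ in $\cX\cup\{*\}$, and let $\nu$ be the restriction of their law to $\cX$. If $m\nu\leq M\cdot\Leb$ with $M\geq1$, then
\[
\E\sup_U\Big|\sum_{i=1}^m1_U(\xi_i)-m\nu(U)\Big|\lesssim\varphi_d(M).
\]
\end{lemma}
\begin{proof}
By symmetrization, it suffices to bound $\E\sup_U|\sum_i\epsilon_i1_U(\xi_i)|$, where the $\epsilon_i$ are independent fair signs. Keep each term independently with probability $1-e^{-1}$. By Jensen's inequality, the resulting expectation is at least $1-e^{-1}$ times the original one.

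Adding further terms with independent fair signs can only increase the expectation. We may therefore give each index a Poisson$(1)$ number of independent terms, the kept term being the first. This produces a Poisson process of intensity $m\nu$. We then superpose an independent process of intensity $M\cdot\Leb-m\nu$. The result is a Poisson$(M)$ number $N$ of uniform points with fair signs. Lemma \ref{lem:uniform} and the bound $\varphi_d(N\vee1)\lesssim(1+N/M)\varphi_d(M)$ finish the proof.
\end{proof}

\subsection{Serving a batch from a tree}
For $i=1,2,\ldots$ in turn, let $Q_i$ be the largest dyadic cube that contains $Y_i$ and differs from $Q_1,\ldots,Q_{i-1}$. Put
\[
\cT_m=\{Q_1,\ldots,Q_m\},\qquad \Lambda_m=\sum_{i=1}^m\delta_{z_{Q_i}},\qquad
\chi_m=\sup_U\#\{Q\in\cT_m:\ Q\text{ is cut by }U\}.
\]
The family $\cT_m$ contains the root $\cX$ and is closed under taking parents. A player who holds $\Lambda_m$ has one slot for each cube of $\cT_m$, and can use the following rule.

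\smallskip\noindent\emph{Tree rule.} Serve $x$ with the slot of the smallest cube of $\cT_m$ that contains $x$ and whose slot is unused. If there is no such cube, buy a slot for $x$.\smallskip

Let $\mathbb X$ be the counting measure of a batch served in this way, and let $\Lambda'$ be the part of $\Lambda_m$ that it uses. If $x\in Q$, $z_Q\in U$ and $x\notin U$, then $Q$ is cut by $U$. Hence, for every upper set $U$,
\begin{equation}\label{eq:tree}
\Lambda_m(U)\leq\sum_{i=1}^m1_U(Y_i)+\chi_m,\qquad \Lambda'(U)\leq\mathbb X(U)+\chi_m .
\end{equation}

\begin{lemma}\label{lem:tree}
Let $\Gamma=4\cdot3^{2^d}$ and $\kappa=1/(2\Gamma)$.
\begin{enumerate}
\item Suppose that $s\leq\kappa m$ i.i.d.\ items with law $P$, independent of the $Y_i$, are served from $\Lambda_m$ by the tree rule. Then the expected number of slots bought is at most $1$.
\item $\E\chi_m\lesssim m^{(d-1)/d}$.
\end{enumerate}
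\end{lemma}
\begin{proof}
(1) Suppose that at least $j\geq1$ slots are bought. Let $\mathcal W$ consist of the cubes $Q\in\cT_m$ such that, at the end of the batch, the slots of $Q$ and of all its ancestors have been used. It is a subtree containing the root. Put $w=|\mathcal W|$. Let $\mathcal R$ be the family of those children of members of $\mathcal W$ that do not belong to $\cT_m$, and let $R$ be their union. We claim that
\begin{equation}\label{eq:witness}
\mathbb X(R)\geq w+j,\qquad \#\{i\leq m:Y_i\in R\}\leq w .
\end{equation}

Consider an item $x$ that used a slot of $\mathcal W$, or for which a slot was bought. By the tree rule, all cubes of $\cT_m$ that contain $x$ have used slots at the end. The smallest of them thus lies in $\mathcal W$, and its child containing $x$ lies in $\mathcal R$. This proves the first inequality. Next, suppose that $Y_i\in Q\in\mathcal R$. No subcube of $Q$ lies in $\cT_m$, so $Q_i$ is a strict ancestor of $Q$ and belongs to $\mathcal W$. The $Q_i$ are distinct, which proves the second inequality.

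There are at most $3^{2^dw}$ possible pairs $(\mathcal W,\mathcal R)$ with $|\mathcal W|=w$. Indeed, we can traverse $\mathcal W$ depth first and record, for each child of each member, whether it is in $\mathcal W$, in $\mathcal R$, or in neither. For a fixed pair, put $q=P(R)$. By Markov's inequality and independence, \eqref{eq:witness} has probability at most
\[
\Gamma^{-w-j}2^w\,\big(1+(\Gamma-1)q\big)^s(1-q/2)^m\leq\Gamma^{-w-j}2^w,
\]
because $s(\Gamma-1)\leq m/2$. Summing over all pairs gives $\Gamma^{-j}\sum_{w\geq1}2^{-w}=\Gamma^{-j}$. Now sum over $j\geq1$.

(2) Choose $l$ with $2^{ld}\leq m<2^{(l+1)d}$. By Lemma \ref{lem:cuts}, an upper set $U$ cuts at most $2db_l$ cubes of $\sD_0\cup\cdots\cup\sD_l$. If it cuts a smaller cube $Q_i$, then $Y_i$ lies in the union $R_U$ of the cubes of $\partial_lU$. We have $mP(R_U)\leq2^ddLb_l$, so
\[
\E\exp\big(\#\{i\leq m:Y_i\in R_U\}\big)\leq\exp\big((e-1)2^ddLb_l\big).
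\]
There are at most $16^{b_l}$ sets $R_U$. Lemma \ref{lem:max}(1) gives $\E\chi_m\lesssim b_l\leq m^{(d-1)/d}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}\label{sec:pffixed}
Put $m_0=m$, $s_i=\lfloor\kappa m_i\rfloor$ and $m_{i+1}=m_i-s_i$. Let $I$ be the first index with $s_I=0$. The player first exchanges her slots for $\Lambda_m$. By Lemma \ref{lem:hall} and \eqref{eq:tree}, this costs at most $\chi_m$.

She begins phase $i<I$ holding $\Lambda_{m_i}$. She serves the next $s_i$ items by the tree rule, and then exchanges the unused slots for $\Lambda_{m_{i+1}}$. Let $\mathbb X_i$ be the counting measure of these items, let $\Lambda'_i$ be the slots of $\Lambda_{m_i}$ that they use, and let $\mathbb Y_i=\sum_{m_{i+1}<l\leq m_i}\delta_{Y_l}$. Since $z_{Q_l}\geq Y_l$, we have $(\Lambda_{m_i}-\Lambda_{m_{i+1}})(U)\geq\mathbb Y_i(U)$. The exchange therefore costs
\[
\sup_U\big(\Lambda_{m_{i+1}}-\Lambda_{m_i}+\Lambda'_i\big)(U)\leq\chi_{m_i}+\sup_U(\mathbb X_i-\mathbb Y_i)(U).
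\]
Both $\mathbb X_i$ and $\mathbb Y_i$ are samples of size $s_i$ from $P$. By Lemmas \ref{lem:disc} and \ref{lem:tree}, the expected cost of the phase is $\lesssim\varphi_d(m_i)$.

For $i<I$ we have $m_{i+1}\leq(1-\kappa/2)m_i$, so these costs sum to $\lesssim\varphi_d(m)$. After the last phase, $m_I<1/\kappa$ items remain, and she buys a slot for each. \qed

\subsection{Proof of Theorem \ref{thm:steady}}\label{sec:pfsteady}
Put $m=2^{kd}\leq n$ and $s=\lfloor\kappa m\rfloor$. If $s=0$, then $n\lesssim1$ and the player buys a slot for every item. Otherwise $s\geq\kappa m/2$. Divide the arrivals into $t^*=\lfloor n/s\rfloor$ complete rounds of $s$ items, and at most one incomplete round. For $0\leq h\leq k$, say that the cubes of $\sD_{k-h}$ have \emph{height} $h$.

The following informal count explains the construction. In one round, a cube of height $h$ develops an imbalance of order $2^{hd/2}$ between supply and demand. An upper set cuts about $b_k2^{-h(d-1)}$ such cubes. Repairing every imbalance after every round thus costs about $b_k2^{h(1-d/2)}$ at height $h$, and this is not summable when $d=2$. Repairing only once every $p$ rounds saves a factor $\sqrt p$, provided that a reserve can absorb the imbalance in between.

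\medskip\noindent\textbf{Step 1: the reserve.} Put
\[
p_h=\lceil2^{h/2}\rceil,\qquad w_h=\lceil2^{h(d-1/4)}\rceil,\qquad t_h=p_h\lfloor t/p_h\rfloor .
\]
For a cube $Q$ of height $h$ and $0\leq t\leq t^*$, define
\begin{align*}
Z_t(Q)&=tsP_n(Q)-\#\{i\leq ts:X_i\in Q\},& M_t(Q)&=Z_t(Q)-Z_{t_h}(Q),\\
e_t(Q)&=\operatorname{sign}(M_t(Q))\,(|M_t(Q)|-w_h)_+,& H_t(Q)&=\lfloor Z_{t_h}(Q)+e_t(Q)\rfloor .
\end{align*}
The player knows these quantities at the end of round $t$. One may think of $H_t(Q)$ as the net number of slots moved out of $Q$ so far. By construction,
\begin{equation}\label{eq:band}
-w_h\leq Z_t(Q)-H_t(Q)<w_h+1 .
\end{equation}
Also $H_0=0$, and $H_t(\cX)=0$ because $Z_t(\cX)=0$.

For $Q\in\sD_k$ let $S_t(Q)=\lceil tsP_n(Q)\rceil$, the number of free slots $z_Q$ received by the end of round $t$. Define integers
\[
a_t(Q)=\begin{cases}
w_0+S_t(Q)-\#\{i\leq ts:X_i\in Q\}-H_t(Q),&h=0,\\[3pt]
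w_h+2^d(w_{h-1}+1)-H_t(Q)+\sum_{Q':\,\widehat{Q'}=Q}H_t(Q'),&1\leq h\leq k .
\end{cases}
\]
They are nonnegative. For $h=0$ we have $a_t(Q)\geq w_0+Z_t(Q)-H_t(Q)\geq0$. For $h\geq1$, the additivity of $Z_t$ and \eqref{eq:band} give
\[
a_t(Q)=w_h+2^d(w_{h-1}+1)+(Z_t-H_t)(Q)-\sum_{Q':\,\widehat{Q'}=Q}(Z_t-H_t)(Q')\geq0 .
\]
Thus $A_t=\sum_Qa_t(Q)\delta_{z_Q}$, summed over the cubes of heights $0,\ldots,k$, is a multiset of slots. Its initial size is
\[
|A_0|\lesssim\sum_{h=0}^k2^{(k-h)d}\,2^{h(d-1/4)}\lesssim m .
\]

\medskip\noindent\textbf{Step 2: the strategy.} The player first obtains $\Lambda_m+A_0$, at cost $\lesssim m$. During each round she serves the items from $\Lambda_m$ by the tree rule, and she sets the incoming free slots aside. At the end of round $t\leq t^*$ she exchanges everything she holds for $\Lambda_m+A_t$. By Lemma \ref{lem:tree}(1), the purchases made within rounds have expected total at most $t^*+1$.

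Let $\Lambda'_t$ be the part of $\Lambda_m$ used in round $t$, and write $\Delta$ for increments from $t-1$ to $t$. Before the exchange she holds
\[
\Lambda_m-\Lambda'_t+A_{t-1}+\sum_{Q\in\sD_k}\Delta S_t(Q)\,\delta_{z_Q}.
\]
Let $\widetilde{\mathbb X}_t$ be the counting measure of the items of round $t$, each rounded up to the largest point of its cube in $\sD_k$. By the definition of $a_t$, the target minus the holding equals
\begin{equation}\label{eq:difference}
\Lambda'_t-\widetilde{\mathbb X}_t+\sum_{Q\neq\cX}\Delta H_t(Q)\,\big(\delta_{z_{\widehat Q}}-\delta_{z_Q}\big).
\end{equation}
By \eqref{eq:tree}, $(\Lambda'_t-\widetilde{\mathbb X}_t)(U)\leq\chi_m$. Both $z_Q$ and $z_{\widehat Q}$ lie in $\widehat Q$, so the term of $Q$ in \eqref{eq:difference} vanishes on $U$ unless $U$ cuts $\widehat Q$. For a function $f$ on the cubes of height $h<k$, put
\[
\|f\|_h=\sup_U\sum_{Q:\ \widehat Q\in\partial_{k-h-1}U}|f(Q)| .
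\]
By Lemma \ref{lem:hall}, the exchange after round $t$ costs at most
\begin{equation}\label{eq:roundcost}
\chi_m+\sum_{h=0}^{k-1}\|\Delta H_t\|_h .
\end{equation}

\medskip\noindent\textbf{Step 3: a maximal inequality.} Let $V_h=2Lp_h2^{hd}$. We claim that for $0\leq t'\leq t\leq t^*$ with $t-t'\leq p_h$, and for all $0<\lambda\leq1$ and $w\geq0$,
\begin{equation}\label{eq:boundary}
\E\big\|(|Z_t-Z_{t'}|-w)_+\big\|_h\lesssim b_{k-h}\big(\lambda^{-1}+(\lambda V_h-w)_+\big).
\end{equation}
By Lemma \ref{lem:cuts}, the supremum defining $\|\cdot\|_h$ runs over at most $16^{b_{k-h}}$ families $\mathcal Q$, each with at most $2^ddb_{k-h-1}=2db_{k-h}$ cubes. For $\sigma\in\{-1,0,1\}^{\mathcal Q}$, put $g_\sigma=\sum_Q\sigma_Q1_Q$ and $|\sigma|=\sum_Q|\sigma_Q|$. With $r=(t-t')s$, let
\[
G_\sigma=\frac rn\sum_{i=1}^ng_\sigma(Y_i)-\sum_{t's<i\leq ts}g_\sigma(X_i).
\]
The random variable in \eqref{eq:boundary} is the maximum of $G_\sigma-w|\sigma|$ over all pairs $(\mathcal Q,\sigma)$. The logarithm of the number of pairs is $\lesssim b_{k-h}$.

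Now $\E G_\sigma=0$, $r\leq\min(n,p_hm)$ and $Pg_\sigma^2\leq L|\sigma|2^{hd}/m$. By Lemma \ref{lem:max}(2),
\[
\E e^{\lambda G_\sigma}\leq\exp\big(\lambda^2(r^2/n+r)Pg_\sigma^2\big)\leq\exp\big(\lambda^2V_h|\sigma|\big).
\]
Lemma \ref{lem:max}(1), with $a=2db_{k-h}(\lambda V_h-w)_+$, proves \eqref{eq:boundary}.

\medskip\noindent\textbf{Step 4: summation.} On the cubes of height $h$,
\[
|\Delta H_t|\leq1+|e_t|+|e_{t-1}|+1_{\{p_h\text{ divides }t\}}\,|Z_t-Z_{t-p_h}| .
\]
Apply \eqref{eq:boundary} with $w=w_h$ and $\lambda=w_h/V_h\leq1$. This gives $\E\|e_t\|_h\lesssim b_{k-h}V_h/w_h$. Apply it again with $w=0$ and $\lambda=V_h^{-1/2}$. This gives $\E\|Z_t-Z_{t-p_h}\|_h\lesssim b_{k-h}\sqrt{V_h}$, which is needed for at most $t^*/p_h$ values of $t$. Hence
\begin{align*}
\sum_{t=1}^{t^*}\E\|\Delta H_t\|_h
&\lesssim t^*b_{k-h}\Big(1+\frac{V_h}{w_h}+\frac{\sqrt{V_h}}{p_h}\Big)\\
&\lesssim t^*b_k\,2^{-h(d-1)}\big(2^{3h/4}+2^{hd/2-h/4}\big)\lesssim t^*b_k\,2^{-h/4},
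\end{align*}
where the last step uses $d\geq2$. By Lemma \ref{lem:tree}(2), $\E\chi_m\lesssim b_k$. Summing \eqref{eq:roundcost} over the rounds, we find that the total expected cost is
\[
\lesssim m+t^*b_k\lesssim2^{kd}+n2^{-k}\lesssim n^{d/(d+1)} . \qquad\qed
\]

\section{Proofs for Section \ref{sec:packing}}\label{sec:pfpacking}

To \emph{open a bin with template $C$}, where $C$ is feasible, means to reserve in a new bin one slot for each point of $C$. By (F2), the bin stays feasible when some of its slots are filled with items that they dominate. For boxes, we fix a layout of $C$ and put each item in the space reserved for its slot. Buying a slot means opening a bin with template $\{\one\}$, which (F1) permits. A strategy from Section \ref{sec:matching} thus becomes an online packing algorithm as soon as its free slots are provided by templates.

\subsection{Proof of Theorem \ref{thm:open}}\label{sec:pfopen}
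The first item gets its own bin. For $n=1,2,4,\ldots$, the items $X_{n+1},\ldots,X_{2n}$ form an epoch, which is packed in new bins. In this epoch we use Theorem \ref{thm:steady}, with $X_1,\ldots,X_n$ as the sample. Let $k$ and $P_n$ be as in that theorem, and put $\mathcal G=\{z_Q:Q\in\sD_k\}$.

\medskip\noindent\textbf{The supply.} Consider the configuration linear program (cf.\ \cite{KK82})
\begin{equation}\label{eq:LP}
\ell_n=\min\Big\{\sum_Cy_C:\ y\geq0,\ \ \sum_Cy_C\,C(\{z_Q\})\geq P_n(Q)\ \text{ for all }Q\in\sD_k\Big\}.
\end{equation}
Here $C$ ranges over the feasible multisets of at most $n$ points of $\mathcal G$. The program is feasible by (F1). Take a basic optimal solution $y$, which has at most $2^{kd}\leq n^{d/(d+1)}$ nonzero entries.

After $\tau$ arrivals in the epoch, bring the number of bins with template $C$ up to $\lceil\tau y_C\rceil$, for every $C$. These bins contain at least $\lceil\tau P_n(Q)\rceil$ slots $z_Q$, so they provide the supply required in Theorem \ref{thm:steady}. Their number is at most $\tau\ell_n+n^{d/(d+1)}$.

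\medskip\noindent\textbf{The value of the program.} We show that
\begin{equation}\label{eq:LPvalue}
\E\,\ell_n-\gamma(P)\lesssim n^{-1/(d+1)} .
\end{equation}
Condition on the sample. By duality, $\ell_n=\sum_QP_n(Q)v(z_Q)$ for some $v\geq0$ on $\mathcal G$ whose sum over each $C$ in \eqref{eq:LP} is at most $1$. Put
\[
u(x)=\max\{v(z):z\in\mathcal G,\ z\leq x\},\qquad\text{with }\max\emptyset=0 .
\]
The function $u$ is nondecreasing, takes values in $[0,1]$, and dominates $v$ on $\mathcal G$. By (F2), its sum over any feasible multiset of at most $n$ items is at most $1$.

Take an optimal packing of $N$ fresh items, and split its bins into parts of at most $n$ items. There are at most $\OPT_N+N/n$ parts, so $N\int u\,dP\leq\E\,\OPT_N+N/n$. Letting $N\to\infty$ gives $\int u\,dP\leq\gamma(P)+1/n$.

Let $\widetilde P_n=\sum_QP_n(Q)\delta_{z_Q}$. Then $\ell_n\leq\int u\,d\widetilde P_n$. Also $\widetilde P_n(U)=P_n(U^+)$, where $U^+$ is the upper set from Lemma \ref{lem:cuts}. The sets $\{u>\theta\}$ are upper sets, so
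\[
\int u\,d(\widetilde P_n-P)=\int_0^1(\widetilde P_n-P)(\{u>\theta\})\,d\theta\leq\sup_U|P_n(U)-P(U)|+Ld2^{-k}.
\]
By Lemma \ref{lem:disc}, the right side has expectation $\lesssim\varphi_d(n)/n+2^{-k}\lesssim n^{-1/(d+1)}$. This proves \eqref{eq:LPvalue}.

Together with Theorem \ref{thm:steady}, this shows that the first $\tau\leq n$ arrivals of the epoch open at most $\tau\gamma(P)+O(n^{d/(d+1)})$ bins in expectation. The error terms of successive epochs form a geometric series, and the regret bound follows.

\medskip\noindent\textbf{Running time.} For vector packing, a feasible multiset of points of $\mathcal G$ has at most $2^k\leq n$ members, so the size restriction in \eqref{eq:LP} is void. Separation for the dual program is a knapsack problem with $d$ constraints of integer capacity $2^k$. Dynamic programming over $(2^k+1)^d=O(n)$ states solves it. The ellipsoid method therefore finds a basic optimal solution of \eqref{eq:LP} in polynomial time \cite{GLS88}. The tree has depth less than $n$, and each exchange is a bipartite matching problem of polynomial size. \qed

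\subsection{Proof of Theorem \ref{thm:closed}}\label{sec:pfclosed}
We first need the rate of convergence of the offline optimum. Some care is required, because a bin can hold arbitrarily many small items.

\begin{lemma}\label{lem:offline}
For vector packing and box packing, $\E\,\OPT_m-m\gamma(P)\lesssim\varphi_d(m)$. For uniform $P$, the constant $\gamma(P)$ equals $1/2$ and $2^{-d}$, respectively.
\end{lemma}
\begin{proof}
We partition $\cX$ into classes $\cX_a$, with associated integers $K_a$.
\begin{itemize}
\item For vectors, $a\geq0$ is an integer, $\cX_a=\{2^{-a-1}<\|x\|_\infty\leq2^{-a}\}$ and $K_a=2^a$.
\item For boxes, $a\in\mathbb Z_{\geq0}^d$, $\cX_a=\prod_i(2^{-a_i-1},2^{-a_i}]$ and $K_a=2^{a_1+\cdots+a_d}$.
\end{itemize}
In both cases any $K_a$ items of class $a$ fit in a bin. No bin holds more than $2^dK_a$ of them, as one sees by comparing coordinate sums or volumes. Moreover, $\Leb(\cX_a)\leq1/K_a$ and $\sum_aK_a^{-1/2}\lesssim1$.

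Let $\cC$ be a random feasible multiset, possibly empty, whose mean measure is $P$. We claim that
\begin{equation}\label{eq:template}
\E\,\OPT_m-m\,\Prob(\cC\neq\emptyset)\lesssim\varphi_d(m).
\end{equation}
Take independent copies $\cC_1,\ldots,\cC_m$, and open the nonempty ones as templates. Call the class $a$ \emph{common} if $2^dK_a\leq m$, and \emph{rare} otherwise. Give each item of a rare class its own bin. The expected number of such items is at most
\[
\sum_{a\text{ rare}}\frac{Lm}{K_a}\lesssim\sqrt m\sum_aK_a^{-1/2}\lesssim\sqrt m .
\]

Fix a common class $a$, and let $K=2^dK_a$. Independently for each $i$, place the class-$a$ points of $\cC_i$ in distinct positions among $1,\ldots,K$, uniformly at random. Mark the other positions by $*$. For a fixed position, the $m$ entries are i.i.d., and their law on $\cX$ is $K^{-1}P|_{\cX_a}$. Apply Lemma \ref{lem:disc} to each position with $M=Lm/K$, and also to the class-$a$ items. We obtain
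\[
D_a:=\sup_U\Big(\sum_{i=1}^m\delta_{X_i}-\sum_{i=1}^m\cC_i\Big)(U\cap\cX_a),\qquad
\E D_a\lesssim K\varphi_d(Lm/K)+\varphi_d(Lm)\lesssim K_a^{1/2}\varphi_d(m).
\]
By Lemma \ref{lem:hall}, all but $D_a$ items of class $a$ fit in slots of class $a$. The others need at most $1+D_a/K_a$ further bins. The number of common classes is at most $\sqrt m\sum_aK_a^{-1/2}$. Summing over $a$ proves \eqref{eq:template}.

Now take an optimal packing of $N$ i.i.d.\ items, pad it with empty bins to a list of $N$ bins, and let $\cC$ be a uniformly chosen member of the list. Its mean measure is $P$, and $\Prob(\cC\neq\emptyset)=\E\,\OPT_N/N$. Letting $N\to\infty$ in \eqref{eq:template} proves the first assertion.

Finally, let $P$ be uniform and $X\sim P$. For vectors, let $\cC=\{X,\one-X\}$ with probability $1/2$. For boxes, with probability $2^{-d}$ let $\cC$ consist of the $2^d$ boxes whose $i$th side is $X_i$ or $1-X_i$ for each $i$. Otherwise let $\cC=\emptyset$. Then \eqref{eq:template} gives $\gamma(P)\leq1/2$ and $\gamma(P)\leq2^{-d}$, respectively. The reverse inequalities follow by comparing coordinate sums or volumes.
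\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
The first item gets its own bin. For each $j\geq0$ with $2^j<n$, the items with indices in $(2^j,\min(2^{j+1},n)]$ form a block, of length $m_j\leq2^j$. At the start of the block, compute an optimal packing of the past items $X_1,\ldots,X_{m_j}$, and open new bins with its bins as templates. The resulting slots form a sample of size $m_j$ from $P$, independent of the block. Serve the block by Theorem \ref{thm:fixed}.

By Lemma \ref{lem:offline}, the block opens at most $m_j\gamma(P)+O(\varphi_d(2^j))$ bins in expectation. Summing over $j$ gives $R_n\lesssim\varphi_d(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}
Define the size of an item by $\sz(x)=d^{-1}\sum_ix_i$ for vectors, and by $\sz(x)=\prod_ix_i$ for boxes. The waste of a nonempty bin is $1$ minus the total size of its items, and it is nonnegative. Let $W_t$ be the total waste after $t$ items. By Lemma \ref{lem:offline}, $\gamma:=\gamma(P)=\E\,\sz(X_1)$, and so $R_t=\E W_t\in[0,t]$.

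\medskip\noindent\textbf{Step 1: bins without thin items.} Let $\epsilon=\gamma/(2d)$ and $\eta=\epsilon^d$. Call an item \emph{thin} if one of its coordinates is below $\epsilon$. An item is thin with probability at most $\gamma/2$, and all other items have size at least $\eta$. The expected number of nonempty bins at time $n$ is at least $\gamma n$. So in expectation at least $\gamma n/2$ of them contain no thin item.

Fix $\rho>0$. Call such a bin \emph{tight} if its waste at time $n$ is at most $\rho$. At most $W_n/\rho$ bins have waste above $\rho$. Therefore
\begin{equation}\label{eq:tight}
\gamma n/2\leq R_n/\rho+\E\#\{\text{tight bins}\}.
\end{equation}

\medskip\noindent\textbf{Step 2: few items complete a given bin.} Let $B$ be a feasible multiset, possibly empty, with no thin items. It has at most $1/\eta$ members. Let $F(B)$ be the set of non-thin $x$ for which $B+\delta_x$ is feasible and has waste at most $\rho$. We claim that $F(B)$ is contained in a set of volume $\lesssim\rho^d$.

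For vectors, each coordinate $x_i$ must lie in the interval of length $d\rho$ that ends at $1-\sum_{y\in B}y_i$.

For boxes, fix a layout of $B+\delta_x$ and a coordinate $i$. The lines parallel to the $i$th axis that meet the box $x$ have cross-section at least $\epsilon^{d-1}$. The uncovered volume of the bin is at most $\rho$. By Fubini's theorem, one of these lines has uncovered length at most $\rho\epsilon^{1-d}$, and we may choose it outside all facets parallel to it. Hence
\[
1-\rho\epsilon^{1-d}\leq x_i+\sum_{y\in B'}y_i\leq1\qquad\text{for some }B'\subset B .
\]
So $x_i$ lies in one of at most $2^{1/\eta}$ intervals of length $\rho\epsilon^{1-d}$, and these intervals depend only on $B$ and $\rho$. This holds for every $i$, which proves the claim.

\medskip\noindent\textbf{Step 3: counting.} Suppose that $X_t$ is the last item placed in a tight bin, and let $B$ be the content of that bin at time $t-1$. Then $B$ has no thin items and $X_t\in F(B)$. Either $B$ is empty, or its waste is at least $\sz(X_t)\geq\eta$. At time $t-1$ there are at most $1+W_{t-1}/\eta$ such multisets $B$, and $X_t$ is independent of them. By Step 2, there is a constant $C_1=C_1(d)$ such that
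\[
\E\#\{\text{tight bins}\}\leq C_1\rho^dn\omega,\qquad\text{where }\omega=1+\frac1n\sum_{t=1}^{n-1}R_t .
\]
Take $\rho=(\gamma/(4C_1\omega))^{1/d}$ in \eqref{eq:tight}. Then $R_n\geq\rho\gamma n/4$, which is \eqref{eq:tradeoff}.

Since $\omega\leq n$, the second bound in \eqref{eq:lower} follows. For the first, let $\bar R=n^{-1}\sum_{t\leq n}R_t$. Applying \eqref{eq:tradeoff} at each time $t\in[n/2,n]$ gives $R_t\gtrsim n(1+2\bar R)^{-1/d}$. Averaging over $t$ yields $\bar R(1+2\bar R)^{1/d}\gtrsim n$, and thus $\bar R\gtrsim n^{d/(d+1)}$.

\medskip\noindent\textbf{Step 4: planar vectors.} Here the bound already holds offline, by the usual reduction to up-right matching \cite{KLM84,Sho86}. We give the details. Almost surely all items lie in the open unit square.

Let $J=(1/2,3/5)\times(0,1)$, let $U_0$ be an upper set relative to $J$, and put $U=U_0\cup\{x_1\geq3/5\}$. On the open square define
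\[
v(x)=\tfrac12\big(1+1_U(x)-1_U(\one-x)\big).
\]
This function is nondecreasing, satisfies $v(x)+v(\one-x)=1$, and vanishes when $x_1\leq2/5$. A bin contains at most two items with first coordinate above $2/5$. If $x+y\leq\one$, then $v(x)+v(y)\leq v(x)+v(\one-x)=1$. So $v$ sums to at most $1$ in every bin, and $\OPT_n\geq\sum_{i\leq n}v(X_i)$ simultaneously for all $U_0$.

Give the sign $+1$ to each item in $J$, and the sign $-1$ to each reflection $\one-X_i$ that falls in $J$. This produces a Binomial$(n,1/5)$ number of independent uniform points $V_j\in J$, with independent fair signs $\epsilon_j$. The items with first coordinate outside $(2/5,3/5)$ contribute mean zero to $\sum_i(v(X_i)-1/2)$, and their contribution does not depend on $U_0$. Hence
\[
R_n\geq\E\,\OPT_n-\frac n2\geq\frac12\,\E\sup_{U_0}\sum_j\epsilon_j1_{U_0}(V_j)\gtrsim\varphi_2(n),
\]
by Lemma \ref{lem:uniform} after rescaling $J$. \qed

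\appendix
\section{Some useful tools}

\subsection{Upper sets and uniform points}

\begin{lemma}\label{lem:uniform}
Let $V_1,\ldots,V_N$ be independent uniform points of $\cX$, and let $\epsilon_1,\ldots,\epsilon_N$ be independent fair signs. Then
\[
\E\sup_U\Big|\sum_{i=1}^N\epsilon_i1_U(V_i)\Big|\lesssim\varphi_d(N).
\]
If $d=2$, then also $\E\sup_U\sum_{i=1}^N\epsilon_i1_U(V_i)\gtrsim\varphi_2(N)$.
\end{lemma}
\begin{proof}
For $d=2$, Hall's theorem identifies the one-sided supremum with the number of points of one sign left unmatched by a maximum up-right matching. Its expectation has order $N^{1/2}\log^{3/4}N$. The lower bound is due to Shor \cite{Sho86}, and the upper bound to Leighton and Shor \cite{LS89}.

For $d\geq3$ we use the following case of \cite[Theorem 2.3 in the arXiv version]{Han21}. Suppose that the logarithm of the $L_1(P)$ bracketing number of a countable class of sets is $O(\delta^{-\alpha})$ at scale $\delta$, where $\alpha>1$. Then the expected supremum of $|P_N-P|$ over the class is $O(N^{-1/(\alpha+1)})$, where $P_N$ is the empirical measure. By Lemma \ref{lem:cuts}, upper sets satisfy the hypothesis with $\alpha=d-1$ under the uniform law. Desymmetrization \cite[Lemma 2.3.6]{VW96} gives the signed form, up to a constant factor and an additive term $O(\sqrt N)$.
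\end{proof}

\subsection{Exponential moments}

\begin{lemma}\label{lem:max}
\begin{enumerate}
\item If $\lambda>0$ and $\E e^{\lambda\zeta_j}\leq e^{\lambda a}$ for $j=1,\ldots,N$, then $\E\max_j\zeta_j\leq a+\lambda^{-1}\log N$.
\item If $X\sim P$, $|g|\leq1$ and $|\lambda|\leq1$, then $\E e^{\lambda(g(X)-Pg)}\leq e^{\lambda^2Pg^2}$, where $Pg=\int g\,dP$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), Jensen's inequality gives $e^{\lambda\E\max_j\zeta_j}\leq\sum_j\E e^{\lambda\zeta_j}$. For (2), use $e^x\leq1+x+x^2$ for $|x|\leq1$.
\end{proof}

\end{document}
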